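\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of convergence for subcritical 2D oriented percolation seen from its rightmost point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andjel proved that subcritical two-dimensional oriented percolation, started from an infinite set bounded above and seen from its rightmost point, converges in distribution to the Yaglom limit of the process started from one site. We give a short proof by a Doeblin contraction. It uses only Harris' inequality and the finiteness of the mean extinction time. The existence of the Yaglom limit, an input to the earlier proofs, comes out of the same argument.
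\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Oriented percolation seen from its rightmost point has an invariant measure when $p\ge p_c$ \cite{D} and has none on infinite configurations when $p<p_c$ \cite{S}. Convergence to equilibrium was established, for the contact process, in \cite{GP} above the critical point and in \cite{CDS} at it. Below the critical point, Ferrari, Kesten and Mart\'{\i}nez \cite{FKM} used $R$-positivity to show that the process started from one site and conditioned to survive has a limit law, the Yaglom limit. Andjel \cite{A} then proved the conjecture of Galves, Keane and Meilijson that the unconditioned process started from an infinite set has the same limit. Andjel, Ezanno, Groisman and Rolla \cite{AEGR}, building on \cite{E}, gave a second proof, which covers the contact process.

Both proofs take the Yaglom limit as known, and construct a random space-time point at which the process starts afresh. In \cite{A} it is the last point of a recursively defined sequence, and the work lies in following the conditionings that accumulate along the sequence. In \cite{AEGR} it is the first break point of the rightmost open path, in the spirit of Kuczek \cite{K}. One has to show that this point occurs early with high probability, and to describe the law of the process given its position.

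The proof below needs neither such a point nor the result of \cite{FKM}. We observe that the laws obtained by conditioning on \emph{which initial site is the rightmost survivor} form a family whose mixtures are stable under restarting at a deterministic time, and that this family satisfies Doeblin's condition. One estimate, at one deterministic level, then gives both limit theorems.

The ingredients have precedents. Conditioning on the rightmost open path in order to apply Harris' inequality is done in \cite{A} and \cite{AEGR}. The isolation event of Lemma \ref{doeblin} is a two-sided break point, close to those of \cite{DR,AGR}. Shrinking the range of a family of averages is the classical method of Markov and Doeblin; see \cite{CV} for a version for processes conditioned on survival.

\subsection{Definitions}

The vertex set is $\Lambda=\{(x,n)\in\Z^2: n\ge0,\ x+n\text{ even}\}$, and $L_n$ is the set of vertices with second coordinate $n$, called level $n$. From each $(x,n)\in\Lambda$ there are oriented bonds to $(x-1,n+1)$ and $(x+1,n+1)$. Bonds are independently open with probability $p$. We write $U\to V$ if an open oriented path leads from $U$ to $V$, and we identify $x\in2\Z$ with the vertex $(x,0)$. For $A\subset2\Z$ bounded above, put
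\[
\xi^A_n=\{y: A\to(y,n)\},\qquad \zeta^A_n=\xi^A_n-\max\xi^A_n,
\]
with $\zeta^A_n=\varnothing$ if $\xi^A_n=\varnothing$. If $A$ is infinite, then $A\to L_n$ almost surely.

Let $\bar S$ be the compact space of all subsets of $\{0,-2,-4,\dots\}$ with the product topology. Convergence in distribution refers to this space. Among the elements of $\bar S$ containing $0$, the infinite ones form $S$ and the finite ones form $S_0$. A \emph{cylinder function} is a function $f:\bar S\to\mathbb R$ such that, for some integer $r\ge1$, $f(C)$ depends only on $C\cap[-2r,0]$.

Let $q_n=P(0\to L_n)$, and let $p_c$ be the supremum of the $p$ for which $q_n\to0$. We assume throughout that $0<p<p_c$. We quote two standard results.
\begin{itemize}
\item \emph{Exponential decay} \cite[Section 7]{D}: there is $\beta>0$ such that $q_n\le e^{-\beta n}$ for all $n$. We use only its consequence $\sum_n q_n<\infty$. Since $q_n\le q_1<1$ for $n\ge1$, this gives
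\[
\theta:=\prod_{j\ge1}(1-q_j)>0 .
\]
\item \emph{Harris' inequality} \cite{H}: if $G$ and $D$ are decreasing events depending on finitely many bonds, then $P(G\cap D)\ge P(G)P(D)$.
\end{itemize}

\subsection{Theorems}

Let $\nu_n$ be the law of $\zeta^0_n$ given $\{0\to L_n\}$. A probability $\mu$ on $S_0$ is \emph{quasi-stationary} if, when $\zeta_0$ has law $\mu$, the law of $\zeta_n$ given $\{\zeta_n\neq\varnothing\}$ is $\mu$ for every $n$. It is \emph{minimal} if its mean extinction time is the smallest among quasi-stationary distributions. The first theorem identifies the limit. It is due to \cite{FKM}, except for the uniqueness statement, whose analogue for the contact process is in \cite{AGR}. We reprove it and do not assume it.

\begin{theorem}\label{yaglom}
The measures $\nu_n$ converge to a probability $\nu$ concentrated on $S_0$. This is the only quasi-stationary distribution on $S_0$, and in particular the minimal one.
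\end{theorem}

The second is the main theorem of \cite{A}, with uniformity in the initial set added.

\begin{theorem}\label{main}
For every $A\in S$, $\zeta^A_n$ converges in distribution to $\nu=\lim_n\nu_n$. Moreover, for every cylinder function $f$,
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \sup_{A\in S\cup S_0}\Bigl|E\bigl(f(\zeta^A_n)\mid A\to L_n\bigr)-\int f\,d\nu\Bigr|=0 .
\end{equation}
\end{theorem}

In Section \ref{s2} we derive Theorem \ref{main}, including the existence of $\lim_n\nu_n$, from two lemmas, which are proved in Section \ref{s3}. Section \ref{s4} gives the remaining assertions of Theorem \ref{yaglom}.

\section{Proof of Theorem \ref{main}}\label{s2}

Fix a cylinder function $f$, depending on the coordinates in $[-2r,0]$. Let $\cA$ be the collection of finite subsets of $2\Z$ containing $0$; these may have points on both sides of $0$. For $A\in\cA$ and $n\ge1$, let
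\[
R_n(A)=\{0\to L_n\}\cap\{y\nrightarrow L_n\text{ for all }y\in A,\ y>0\}
\]
be the event that $0$ is the rightmost point of $A$ to survive up to level $n$. It has positive probability, because we may open a path from $0$ and close the bonds leaving the positive points of $A$. Define
\[
h_n(A)=E\bigl(f(\zeta^A_n)\mid R_n(A)\bigr),\qquad
J_n=\Bigl[\,\inf_{A\in\cA}h_n(A),\ \sup_{A\in\cA}h_n(A)\Bigr].
\]
Note that $h_n(\{0\})=\int f\,d\nu_n$. We will show that the intervals $J_n$ decrease to a point.

To compare different times, we look at the configuration at an intermediate level from its rightmost survivor. Given $A\in\cA$ and $k,n\ge1$, define on the event $R_{k+n}(A)$
\[
Z=\max\{z\in\xi^A_k:(z,k)\to L_{k+n}\},\qquad B=\xi^A_k-Z\in\cA .
\]

\begin{lemma}\label{restart}
For all $A\in\cA$ and $k,n\ge1$,
\[
h_{k+n}(A)=E\bigl(h_n(B)\mid R_{k+n}(A)\bigr).
\]
\end{lemma}

\begin{lemma}\label{doeblin}
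Let $A\in\cA$ and $k=n\ge r$. Given $R_{2n}(A)$, with probability at least $\theta^7$ we have $B\cap[-4n,4n]=\{0\}$. For every such value of $B$, $h_n(B)=h_n(\{0\})$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{restart} with $k=1$ gives $J_{n+1}\subset J_n$. For $n\ge r$, the two lemmas show that $h_{2n}(A)$ is an average of points of $J_n$ in which the point $h_n(\{0\})$ has weight at least $\theta^7$. Hence
\[
J_{2n}\subset\theta^7h_n(\{0\})+(1-\theta^7)J_n,
\qquad\text{so that}\qquad |J_{2n}|\le(1-\theta^7)|J_n| .
\]
The compact intervals $J_n$ therefore decrease to a single point $\ell(f)$.

We claim that
\begin{equation}\label{inJ}
E\bigl(f(\zeta^A_n)\mid A\to L_n\bigr)\in J_n\qquad\text{for all }A\in S\cup S_0\text{ and }n\ge1.
\end{equation}
If $A$ is finite, split $\{A\to L_n\}$ according to the rightmost $x\in A$ with $x\to L_n$. By translation invariance, the left side of \eqref{inJ} is then an average of the numbers $h_n(A-x)$, $x\in A$. If $A$ is infinite, let $A_j=A\cap[-2j,0]$. Then $\xi^{A_j}_n$ increases to $\xi^A_n$, so almost surely $A_j\to L_n$ and $f(\zeta^{A_j}_n)=f(\zeta^A_n)$ for all large $j$. Since $J_n$ is closed, \eqref{inJ} passes from $A_j$ to $A$ by bounded convergence.

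Thus the left side of \eqref{inJ} tends to $\ell(f)$, uniformly in $A$. Taking $A=\{0\}$, we see that $\int f\,d\nu_n\to\ell(f)$ for every cylinder function $f$. These functions are dense in $C(\bar S)$ and $\bar S$ is compact, so $\nu_n$ converges to a probability $\nu$, and $\int f\,d\nu=\ell(f)$. This proves \eqref{unif}. For $A\in S$ the conditioning event in \eqref{unif} has probability one, so $\zeta^A_n$ converges in distribution to $\nu$.
\end{proof}

\section{Proofs of Lemmas \ref{restart} and \ref{doeblin}}\label{s3}

We write a path from $L_0$ to $L_N$ as the sequence $\gamma=(\gamma_0,\dots,\gamma_N)$ of its first coordinates. Two paths cannot exchange their order without sharing a vertex, so the pointwise maximum of two open paths is an open path. Hence, for $A\in\cA$, on the event $\{A\to L_N\}$ there is a rightmost open path $\Gamma$ from $A$ to $L_N$. For each $k\le N$,
\begin{equation}\label{gam}
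\Gamma_k=\max\{z\in\xi^A_k:(z,k)\to L_N\}.
\end{equation}
In particular $R_N(A)=\{A\to L_N,\ \Gamma_0=0\}$, and $Z=\Gamma_k$ when $N=k+n$. The following fact is the one borrowed from the arguments of \cite{A,AEGR}.

\begin{lemma}\label{harris}
Let $P(\Gamma=\gamma)>0$, and let $G$ be a decreasing event depending on finitely many bonds, none of them in $\gamma$. Then $P(G\mid\Gamma=\gamma)\ge P(G)$.
\end{lemma}

\begin{proof}
Let $D$ be the event that, once the bonds of $\gamma$ are declared open, no open path from $A$ to $L_N$ has a vertex strictly to the right of $\gamma$. Then $\{\Gamma=\gamma\}=\{\gamma\text{ is open}\}\cap D$. Like $G$, the event $D$ is decreasing and depends on finitely many bonds, none in $\gamma$. By independence and Harris' inequality, $P(G\mid\Gamma=\gamma)=P(G\mid D)\ge P(G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{restart}]
Let $N=k+n$. A point of $A$ connected to $(\Gamma_k,k)$ is connected to $L_N$, so $\Gamma_0$ is the rightmost point of $A$ connected to $(\Gamma_k,k)$. Together with \eqref{gam}, this shows that for $(z,k)\in\Lambda$ and $C\in\cA$,
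\[
R_N(A)\cap\{Z=z,\ B=C\}=H\cap F,
\]
where
\begin{align*}
H&=\{\xi^A_k=z+C\}\cap\{0\text{ is the rightmost point of }A\text{ connected to }(z,k)\},\\
F&=\{(z,k)\to L_N\}\cap\{(z+y,k)\nrightarrow L_N\text{ for all }y\in C,\ y>0\}.
\end{align*}
The event $H$ depends only on bonds below level $k$. The event $F$ is $R_n(C)$ translated by $(z,k)$, and on $H$ the variable $\zeta^A_N$ equals the same translate of $\zeta^C_n$. These two translates depend only on bonds above level $k$. Therefore
\[
E\bigl(f(\zeta^A_N);\,H\cap F\bigr)=h_n(C)\,P(H\cap F).
\]
Sum over the finitely many possible pairs $(z,C)$ and divide by $P(R_N(A))$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{doeblin}]
Take $N=2n$ and fix a possible value $\gamma$ of $\Gamma$ with $\gamma_0=0$. Let
\[
U=\{(\gamma_j,j):0\le j<n\}\cup\{(x,0)\in L_0:|x-\gamma_n|\le5n\},
\]
and let $G$ be the event that no vertex of $U$ is connected to $L_n$ by an open path using no bond of $\gamma$.

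On $G\cap\{\Gamma=\gamma\}$ we have $B\cap[-4n,4n]=\{0\}$. Indeed, suppose that an open path goes from $A$ to $(y,n)$, where $0<|y-\gamma_n|\le4n$. It starts within distance $5n$ of $\gamma_n$, hence in $U$. If it does not meet $\gamma$, it contradicts $G$. If it does, the part that follows its last visit to $\gamma$ contradicts $G$.

The event $G$ is an intersection of decreasing events, one for each vertex of $U$, and the one for a vertex at level $j$ has probability at least $1-q_{n-j}$. The second set in the definition of $U$ has at most $5n+1\le6n$ points. By Lemma \ref{harris}, Harris' inequality, and the inequality $q_n\le q_j$ for $j\le n$,
\[
P(G\mid\Gamma=\gamma)\ \ge\ P(G)\ \ge\ (1-q_n)^{6n}\prod_{j=1}^n(1-q_j)\ \ge\ \prod_{j=1}^n(1-q_j)^7\ \ge\ \theta^7 .
\]
Averaging over $\gamma$ proves the first assertion.

For the second, let $C\in\cA$ satisfy $C\cap[-4n,4n]=\{0\}$. On $R_n(C)$, the positive points of $C$ do not reach $L_n$. The negative ones reach it only to the left of $-3n$, while $\max\xi^0_n-2r\ge-3n$. So $f(\zeta^C_n)=f(\zeta^0_n)$ on $R_n(C)$. The event that no positive point of $C$ reaches $L_n$ depends only on bonds to the right of $3n$, so it is independent of $\xi^0_n$. Hence $h_n(C)=E(f(\zeta^0_n)\mid0\to L_n)=h_n(\{0\})$.
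\end{proof}

\section{Proof of Theorem \ref{yaglom}}\label{s4}

The convergence $\nu_n\to\nu$ on $\bar S$ was proved in Section \ref{s2}. To see that $\nu$ lives on $S_0$, let $\Gamma$ be the rightmost open path from $0$ to $L_n$, so that $\Gamma_n=\max\xi^0_n$. Let $m\ge1$. An open path from $0$ to a point $(y,n)$ with $y\le\Gamma_n-2m$ leaves $\Gamma$ for the last time at some level $j\le n-m$. Apply Lemma \ref{harris} to the event that no $(\gamma_j,j)$ with $j\le n-m$ is connected to $L_n$ without using bonds of $\gamma$. With a union bound, this gives
\[
\nu_n\bigl(\{C: C\not\subset(-2m,0]\}\bigr)\le\sum_{i\ge m}q_i\qquad\text{for all }n .
\]
The right side tends to $0$ as $m\to\infty$, so $(\nu_n)$ is tight on the countable discrete space $S_0$. Consequently $\nu(S_0)=1$ and $\nu_n\to\nu$ in total variation.

Let $K(C,C')=P(\zeta^C_1=C')$ for $C,C'\in S_0$. By the Markov property, $\nu_nK=(q_{n+1}/q_n)\,\nu_{n+1}$, and $q_{n+1}/q_n\ge p$. Letting $n\to\infty$ gives $\nu K=\rho\nu$ for some $\rho\ge p>0$, so $\nu$ is quasi-stationary.

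Finally, let $\mu$ be any quasi-stationary distribution on $S_0$ and let $f$ be a cylinder function. For each $n$, $\int f\,d\mu$ is an average of the numbers $E(f(\zeta^A_n)\mid A\to L_n)$, $A\in S_0$, with weights proportional to $\mu(\{A\})P(A\to L_n)$. By \eqref{unif}, $\int f\,d\mu=\int f\,d\nu$. Thus $\mu=\nu$. \qed

\end{document}
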